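\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Fl}[1]{\Big\lfloor #1\Big\rfloor}

\begin{document}
\title{A short solution of the $abc$-problem for Gabor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $abc$-problem asks for which positive $a,b,c$ the functions
$e^{-2\pi int/b}\chi_{[0,c)}(t-ma)$, $m,n\in\Z$, form a frame for $L^2(\R)$.
Dai and Sun answered it by a classification into fourteen cases. We give a
short, self-contained proof of their whole classification. The main step is
an induction that conjugates an increasing map to a translation and uses only
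the order of the real line. It treats rational and irrational $a/b$ together.
It also yields a closed formula for the window lengths at which the frame
property fails: apart from the elementary cases, they are explicit points when
$a/b$ is irrational, and they fill explicit open intervals when $a/b$ is rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $\phi\in L^2:=L^2(\R)$ and $a,b>0$, consider the {\em Gabor system}
$$\cG(\phi,a\Z\times\Z/b):=\{e^{-2\pi int/b}\phi(t-ma):\ m,n\in\Z\}.$$
It is a {\em frame} if the sum of $|\langle f,\psi\rangle|^2$ over its members
$\psi$ lies between two fixed positive multiples of $\|f\|_2^2$ for all $f\in L^2$.

For some windows the lattices that give frames are easy to describe. The
condition is $a<b$ for the Gaussian \cite{L,S,SW}, and the same answer, obtained
for a class of totally positive functions in \cite{GS}, was recently extended to
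all continuous integrable totally positive functions \cite{DGLST}. The window
$\chi_{[0,c)}$ behaves very differently. Deciding when
$$\cG:=\cG(\chi_{[0,c)},a\Z\times\Z/b)$$
is a frame is known as the {\em $abc$-problem}. Janssen \cite{J} settled many
cases and drew the picture now called Janssen's tie. Further results are due to
Gu and Han \cite{GH} and to He and Li \cite{HL}. The complete solution was found
by Dai and Sun \cite{DS}.

Their proof studies the maximal invariant set of a piecewise translation. They
show, separately for irrational and rational $a/b$, that this set has finitely
many holes in a period. They then prove a covering theorem and a measure
criterion for the frame property, squeeze out the holes to get a rotation, and
determine case by case how holes can be put back. Dai and Zhu \cite{DZ}
developed this method further and applied it to the Haar window. We know of no
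other proof of the full classification.

Here we reach the rotation first, knowing nothing about the size or shape of
the invariant set. Starting from the identity, we subtract one step function
at a time. A short lemma on ordered sets shows that the result stays strictly
increasing until it becomes a conjugacy to a translation. The conjugacy has an
explicit inverse, and the classification is read off from the behavior of that
inverse near two points. No description of the holes, covering theorem or
measure criterion is needed.

Several ideas are borrowed. The reduction to cosets of $b\Z$ is that of Ron and
Shen \cite{RS}. Theorem \ref{chain.thm} is a form of \cite[Theorem 3.2]{DS}, and
its proof shortens the compactness and row-difference arguments used there. The
invariant set, and the idea that closing its holes produces a rotation, also
come from \cite{DS}. The telescoping sum of integer parts in \eqref{U.def} is a
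classical device in the study of rotations, going back to Hecke \cite{H}. What
we add is the induction of Section \ref{linear.sec} and the closed formula of
Theorem \ref{main.thm}. All the results we use are proved below.

Section \ref{main.sec} contains the statements. Section \ref{chain.sec} turns
the frame property into a combinatorial one, Section \ref{linear.sec}
constructs the conjugacy, and Section \ref{lattice.sec} completes the solution.
Section \ref{cases.sec} translates it into the cases of Dai and Sun.

Throughout, $\fl t$ and $\{t\}$ are the integer and fractional parts of $t$,
and empty sums are zero. For commensurable reals $s,t$, not both zero,
$\gcd(s,t)$ is the positive generator of $s\Z+t\Z$. We put
$$\ep:=b-a.$$
Whenever $a/b$ is rational, we write $a/b=p/q$ with coprime positive integers
$p,q$ and put $u:=b/q$. Numbered references to \cite{DS} follow its arXiv version.

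\section{Main Theorems}\label{main.sec}

The first statement collects the well-known elementary cases, numbered
(I)--(III) in \cite{DS}.

\begin{thm}\label{easy.thm}
If $a\ge\min(b,c)$, then $\cG$ is a frame if and only if $a=c\le b$.
\end{thm}

Now let $a<\min(b,c)$. For integers $K\ge1$ and $0\le M<a/\ep$, set
\begin{equation}\label{C.def}
A:=a-M\ep,\qquad \omega:=\frac{K\ep}{A},\qquad
C:=Kb+\ep\sum_{n=1}^M\big(K+1+2\fl{n\omega}\big).
\end{equation}
Call the pair $(K,M)$ {\em admissible} if $n\omega\notin\Z$ for $1\le n\le M$.
We shall often use the identities
\begin{equation}\label{KaKb}
Ka=(K+M\omega)A,\qquad Kb=(K+(M+1)\omega)A.
\end{equation}
Since $a/\ep=M+K/\omega$, the number $\omega$ is rational exactly when $a/b$ is.
In particular every pair is admissible if $a/b\notin\Q$. If $a/b\in\Q$, then
$\gcd(A,\ep)=u$, and so
$$\eta:=\gcd(A,K\ep)=\kappa u,\qquad\text{where }\ \kappa:=\gcd\big(K,\,p-M(q-p)\big).$$
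In that case $A/\eta$ is the denominator of $\omega$, and admissibility means
$M<A/\eta$.

\begin{thm}\label{main.thm}
Let $a<\min(b,c)$.
\begin{itemize}
\item[(i)] If $a/b\notin\Q$, then $\cG$ fails to be a frame if and only if
$c=C$ for some admissible pair $(K,M)$ with $K\ge2$.
\item[(ii)] If $a/b\in\Q$, then $\cG$ fails to be a frame if and only if
\begin{equation}\label{main.eq}
|c-C|<\min(\kappa,K-1)\,u
\end{equation}
for some admissible pair $(K,M)$, necessarily with $K\ge2$.
\end{itemize}
\end{thm}

These two theorems decide every triple. The test is finite, because only
$K\le\fl{c/b}+1$ can occur. For example, if $(a,b)=(13/17,1)$, the pair $(3,1)$
has $\omega=4/3$, $C=75/17$ and $\kappa=3$, so there is no frame for
$73/17<c<77/17$. As $C\in a\Z+b\Z$, part (i) also contains the conjecture of
Janssen confirmed in \cite{DS}: $\cG$ is a frame if $a<b<c$, $a/b\notin\Q$ and
$c\notin a\Q+b\Q$.

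We next state the remaining cases as Dai and Sun did. Put
$$\nu:=\fl{c/b},\qquad c_0:=c-\nu b,\qquad c_1:=\nu b-\fl{\nu b/a}a,$$
and consider the two conditions
\begin{gather}
a/b\in\Q\quad\text{and}\quad c_0<\min(\gcd(\nu,p),\nu-1)\,u,\label{low}\\
a/b\in\Q\quad\text{and}\quad b-c_0<\min(\gcd(\nu+1,p),\nu)\,u.\label{high}
\end{gather}

\begin{thm}[Dai and Sun]\label{DS.thm}
Let $a<\min(b,c)$.
\begin{itemize}
\item[(IV)] If $c\le b$, then $\cG$ is a frame.
\end{itemize}
From here on let $b<c$.
\begin{itemize}
\item[(V)] If $a\le c_0\le\ep$, then $\cG$ is a frame.
\item[(VI)] If $c_0\ge a$ and $c_0>\ep$, then $\cG$ is not a frame exactly when
\eqref{high} holds.
\item[(VII)] If $c_0<a$ and $c_0\le\ep$, then $\cG$ is not a frame exactly when
$c_0=0$ or \eqref{low} holds.
\end{itemize}
From here on let also $\ep<c_0<a$.
\begin{itemize}
\item[(VIII)] If $\nu=1$, then $\cG$ is a frame.
\item[(IX)] If $\nu\ge2$ and $c_1>a-\ep$, then $\cG$ is a frame.
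\item[(X)] If $\nu\ge2$ and $c_1=a-\ep$, then $\cG$ is a frame exactly when
$a/b\in\Q$, $\nu+1=p$ and $c_0\le\ep+u$.
\item[(XI)] If $\nu\ge2$ and $c_1=0$, then $\cG$ is a frame exactly when
$a/b\in\Q$, $\nu=p$ and $c_0\ge a-u$.
\end{itemize}
From here on let also $\nu\ge2$ and $0<c_1<a-\ep$.
\begin{itemize}
\item[(XII)] If $a/b\notin\Q$, then $\cG$ is not a frame exactly when there are
integers $d_1,d_2\ge0$ such that, with $M=d_1+d_2+1$, $A=a-M\ep$,
$r=c_0-(d_1+1)\ep$ and $m=(Mc_1-r)/a$,
 \begin{itemize}
 \item[(a)] $c-((M+1)\nu+d_1+1)\ep\in a\Z\setminus\{a\}$;
 \item[(b)] $0<r<A$;
 \item[(c)] $\#\{1\le n\le M:\ n(c_1-m\ep)\in[0,r)+A\Z\}=d_1$.
 \end{itemize}
\item[(XIII)] If $a/b\in\Q$ and $c\in u\Z$, then $\cG$ is not a frame exactly
when one of the following holds, where $\gamma=\gcd(a,c_1)$ and
$\gamma'=\gcd(a,c_1+b)$.
 \begin{itemize}
 \item[6)] $c_0<\gamma$ and $\nu(\gamma-c_0)\ne\gamma$.
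 \item[7)] $b-c_0<\gamma'$ and $(\nu+1)(\gamma'+c_0-b)\ne\gamma'$.
 \item[8)] There are integers $d_1,d_2,d_3,d_4\ge0$ such that, with
 $M=d_1+d_2+1$, $J=d_1+d_3+1$, $N=M+d_3+d_4+1$, $A=a-M\ep$,
 $P=(Nc_1+J\ep)/a$ and $\delta=c_0-(d_1+1)\ep-JA/N$,
  \begin{itemize}
  \item[(a)] $0<A\in Nu\Z$;
  \item[(b)] $P\in\Z$;
  \item[(c)] $MP-J\in N\Z$;
  \item[(d)] $\gcd(P,N)=1$;
  \item[(e)] $\#\{1\le n\le M:\ nP\in(0,J)+N\Z\}=d_1$;
  \item[(f)] $-\min(a-c_0,A/N)<\delta<\min(c_0-\ep,A/N)$;
  \item[(g)] $|\delta|+a/(N\nu+J)\ne A/N$.
  \end{itemize}
 \end{itemize}
\item[(XIV)] If $a/b\in\Q$ and $c\notin u\Z$, then $\cG$ is a frame exactly when
the window lengths $\fl{c/u}u$ and $\fl{c/u}u+u$ both give frames.
\end{itemize}
\end{thm}

Theorems \ref{easy.thm} and \ref{DS.thm} together are Theorems 2.1--2.5 of
\cite{DS}. We have introduced abbreviations, and each minimum in \eqref{low} and
\eqref{high} merges two subcases. In (g), the arXiv statement has $a-b$ in place
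of $b-a$. This is a misprint, as its proof in \cite[Section 7.2]{DS} shows.

\section{Gabor Frames and Chains}\label{chain.sec}

This section contains all the analysis in the paper. We call the intervals
$I_m:=[ma,ma+c)$, $m\in\Z$, {\em windows}, and the sets $t+b\Z$ {\em cosets}.

Suppose that $a<\min(b,c)$. Write $x\to y$, and call $y$ a {\em successor} of
$x$ and $x$ a {\em predecessor} of $y$, if
$$y-x\in b\Z\qquad\text{and}\qquad \fl{(y-c)/a}=\fl{x/a}.$$
Since $a<b$, a point has at most one successor and at most one predecessor. The
step $y-x$ lies in $(c-a,c+a)$, so it is a bounded positive multiple of $b$. A
{\em chain} is a set $\{x_k:k\in\Z\}$ with $x_k\to x_{k+1}$ for all $k$. Distinct
chains are disjoint. Moreover, $x_k\in I_m$ if and only if
$\fl{x_{k-1}/a}<m\le\fl{x_k/a}$. Hence
\begin{equation}\label{once}
\text{every chain meets every window exactly once.}
\end{equation}
Let $\cS$ be the union of all chains; it plays the role of the maximal invariant
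set of \cite{DS}. Let $\cS_L\supset\cS$ be the set of points from which one can
take $L$ steps forward and also $L$ steps backward. The relation $\to$, and hence
these sets, are invariant under translation by $a\Z$.

\begin{thm}\label{chain.thm}
Let $a<\min(b,c)$. Then $\cG$ is a frame if and only if no coset contains two
distinct chains.
\end{thm}

Two lemmas are needed. For a function $z$ on a coset $\Lambda$, define
$$Wz(m):=\sum_{x\in\Lambda\cap I_m}z(x),\qquad m\in\Z.$$

\begin{lem}\label{fiber.lem}
For any $a,b,c>0$, the system $\cG$ is a frame if and only if there is
$\alpha>0$ such that
\begin{equation}\label{stable}
\|Wz\|_2\ge\alpha\|z\|_2
\end{equation}
for every finitely supported $z$ on every coset. In that case $Wz\ne0$ for every
nonzero bounded function $z$ on a coset.
\end{lem}

\begin{lem}\label{limit.lem}
Let $a<\min(b,c)$, and let $x_j\in\cS_j$ converge to $x$. If $(x_j)$ is
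nonincreasing, then $x\in\cS$. If it is strictly increasing, then $c-x\in\cS$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{chain.thm}]
If a coset contains two chains, the difference $z$ of their characteristic
functions satisfies $Wz=0$ by \eqref{once}. So $\cG$ is not a frame, by Lemma
\ref{fiber.lem}.

Suppose that no coset contains two chains. We claim that, for some $L$, no
window contains two points of $\cS_L$ from the same coset. Otherwise, after
translating by $a\Z$ and passing to a subsequence, we find a fixed integer
$i\ge1$ and points $x_j,\,x_j+ib\in\cS_j\cap[0,c)$ such that $(x_j)$ is
nonincreasing or strictly increasing. Let $x$ be its limit. By Lemma
\ref{limit.lem}, the set $\cS\cap[0,c)$ contains $x$ and $x+ib$ in the first
case, and $c-x$ and $c-x-ib$ in the second. By \eqref{once} these two points lie
on distinct chains of one coset, a contradiction.

Let $z$ be finitely supported on a coset $\Lambda$, and put $w=Wz$. Then
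\begin{equation}\label{diff}
w(m)-w(m+1)=z(x)-z(y),
\end{equation}
where $x,y\in\Lambda$ are determined by $\fl{x/a}=m=\fl{(y-c)/a}$, and a term is
omitted if the corresponding point does not exist. If $x\in\Lambda\setminus\cS_L$,
follow its successors or its predecessors until they run out, and sum
\eqref{diff} along the way. This writes $\pm z(x)$ as a sum of at most $L$
differences $w(m)-w(m+1)$. If $x\in\Lambda\cap\cS_L$, then $z(x)$ equals
$w(\fl{x/a})$ minus the values of $z$ at the other points of
$\Lambda\cap I_{\fl{x/a}}$, and none of those points is in $\cS_L$. In both cases
$$|z(x)|\le B\sum_{m:\,|ma-x|\le B}|w(m)|,$$
with $B$ depending only on $a,b,c$ and $L$. Each sum has a bounded number of
terms, and each $m$ occurs for a bounded number of $x\in\Lambda$. Squaring and
summing over $x$ gives \eqref{stable}.
\end{proof}

Lemma \ref{fiber.lem} also disposes of the elementary cases.

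\begin{proof}[Proof of Theorem \ref{easy.thm}]
If $a>c$, the windows miss $[c,a)$, so $\cG$ is not a frame. If $a>b$, a long
interval contains more points of $b\Z$ than there are windows meeting it, so
$Wz=0$ for some finitely supported $z\ne0$. If $a=b<c$, each window contains
exactly $k=\lceil c/b\rceil\ge2$ consecutive points of $b\Z$, so $Wz=0$ for
$z(nb)=e^{2\pi in/k}$. In the remaining case $a=c\le b$, the windows partition
$\R$ and each contains at most one point of a coset, so $W$ is an isometry.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{fiber.lem}]
A window contains at most $c/b+1$ points of a coset, and a point lies in at most
$c/a+1$ windows. So $W$ is bounded on $\ell^2$, uniformly over the cosets, and
\eqref{stable} extends to all $z\in\ell^2$ if it holds for finitely supported
$z$. Let $f_t$ be the restriction of $f\in L^2$ to $t+b\Z$. Periodization and
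Parseval's identity give
$$\sum_{\psi\in\cG}|\langle f,\psi\rangle|^2=b\int_0^b\|Wf_t\|_2^2\,dt,
\qquad \|f\|_2^2=\int_0^b\|f_t\|_2^2\,dt.$$
Thus \eqref{stable} implies the frame property. Conversely, given a finitely
supported $z$, take $f=\sum_xz(x)\chi_{[x,x+\tau)}$. For small $\tau>0$ the two
displayed quantities are $b\tau\|Wz\|_2^2$ and $\tau\|z\|_2^2$, so the lower
frame bound gives \eqref{stable}.

Finally, let $z\ne0$ be bounded with $Wz=0$. If $z\in\ell^2$, then
\eqref{stable} fails. If not, the truncations $z_R=z\chi_{[-R,R]}$ satisfy
$\|z_R\|_2\to\infty$. But $\|Wz_R\|_2$ stays bounded, since $Wz_R(m)=0$ unless
$I_m$ contains $R$ or $-R$. Again \eqref{stable} fails.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit.lem}]
There are finitely many possible steps. By a diagonal argument we may pass to a
subsequence and find $\lambda_k\in b\Z$, $k\in\Z$, with $\lambda_0=0$, such that
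for each $k$
$$\fl{(x_j+\lambda_{k+1}-c)/a}=\fl{(x_j+\lambda_k)/a}\qquad\text{for all large }j.$$
If $(x_j)$ is nonincreasing, right continuity of the integer part gives
$x+\lambda_k\to x+\lambda_{k+1}$ for all $k$. If it is strictly increasing, we
use that the left limit of the integer part at $t$ is $-\fl{-t}-1$. This gives
$\fl{(c-x-\lambda_{k+1})/a}=\fl{(-x-\lambda_k)/a}$, that is,
$c-x-\lambda_{k+1}\to c-x-\lambda_k$ for all $k$.
\end{proof}

\section{Linearization of the Maximal Invariant Set}\label{linear.sec}

For the rest of the paper $a<\min(b,c)$. Our aim in this section is to put an
explicit coordinate on $\cS$. For an admissible pair $(K,M)$, define
$\Gamma:=A\Z+K\ep\Z$ and
\begin{equation}\label{U.def}
U(h):=h+\ep\sum_{n=1}^M\big(\fl{h/A-n\omega}-\fl{-n\omega}\big),\qquad h\in\R.
\end{equation}
The function $U$ is strictly increasing, $U(h)-h\in\ep\Z$, and
$U(h+A)=U(h)+a$. Note also that $Kb\in\Gamma$ by \eqref{KaKb}.

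\begin{thm}\label{model.thm}
The system $\cG$ fails to be a frame if and only if there are an admissible pair
$(K,M)$, a number $\xi\in\R$ and a set $\Sigma=\Sigma+\Gamma\subset\R$ such that
\begin{equation}\label{model}
\Fl{\frac{\xi+U(h)}a}=\Fl{\frac hA},\qquad
\Fl{\frac{\xi+U(h)-c}a}=\Fl{\frac{h-Kb}A}\qquad(h\in\Sigma),
\end{equation}
and
\begin{equation}\label{pair}
\Sigma\text{ contains two points at distance }i\ep\text{ for some integer }0<i<K.
\end{equation}
\end{thm}

We first make the successor map monotone by changing it modulo $a$. For
$d\in\Z$ we have $db=d\ep+da$, and therefore
\begin{equation}\label{link}
x\to x+db\quad\Longleftrightarrow\quad d=\fl{x/a}-\fl{(x+d\ep-c)/a}.
\end{equation}
For $x\in\cS$ with successor $x+db$, put $Fx:=x+d\ep$. Then $Fx\in\cS$, $Fx>x$
and $F(x+a)=Fx+a$. The map $F:\cS\to\cS$ is onto, because $x+db=F(x+da)$ and
every point of $\cS$ is a successor. By \eqref{link},
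\begin{equation}\label{F.eq}
Fx+\ep\fl{(Fx-c)/a}=x+\ep\fl{x/a}.
\end{equation}
The two sides are strictly increasing functions of $Fx$ and of $x$ respectively.
So $F$ is an increasing bijection of $\cS$.

Some coset contains two chains exactly when a point $x+ib\in\cS$, $i\in\Z$, lies
strictly between a point $x\in\cS$ and its successor. Also $x+ib\in\cS$ if and
only if $x+i\ep\in\cS$. Hence, by Theorem \ref{chain.thm}, $\cG$ fails to be a
frame if and only if
\begin{equation}\label{crit}
x<y<Fx\quad\text{and}\quad y-x\in\ep\Z\qquad\text{for some }x,y\in\cS.
\end{equation}

Call $f:\cS\to\Z$ a {\em staircase} if it is nondecreasing and $f(x+a)=f(x)+1$.
The functions
$$f_n(x):=\fl{F^{-n}(x)/a}\quad(n\ge0),\qquad g(x):=\fl{(Fx-c)/a}$$
are staircases. The next lemma is the heart of the proof.

\begin{lem}\label{conj.lem}
If $\cS\ne\emptyset$, there is an admissible pair $(K,M)$ such that $f_M-g=K$ on
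$\cS$, and such that $H(x):=x-\ep\sum_{n=1}^Mf_n(x)$ is strictly increasing on
$\cS$ and satisfies
\begin{equation}\label{conj}
H(x+a)=H(x)+A,\qquad H(Fx)=H(x)+K\ep.
\end{equation}
\end{lem}

It rests on the fact that two staircases never jump at the same place unless
they differ by a constant. We use this in the following form.

\begin{lem}\label{stair.lem}
Let $f,g$ be any staircases such that $f-g$ is not constant. Suppose that
$\Phi:\cS\to\R$ satisfies $\Phi(x)<\Phi(y)$ whenever $x<y$ and either
$f(x)=f(y)$ or $g(x)=g(y)$. Then $\Phi$ is strictly increasing.
\end{lem}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{model.thm}]
($\Longrightarrow$)\ By \eqref{crit}, $\cS\ne\emptyset$. Take $K,M,H$ from Lemma
\ref{conj.lem}. By Lemma \ref{limit.lem}, the set $\cS\cap[0,\infty)$ has a least
element $\xi$. Put $h(x):=H(x)-H(\xi)$ and $\Sigma:=h(\cS)$. Then
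$\Sigma=\Sigma+\Gamma$ by \eqref{conj}.

For $x\in\cS$ and $j\in\Z$, the conditions $x-ja\ge0$, $x-ja\ge\xi$ and
$h(x)\ge jA$ are equivalent. Thus $\fl{x/a}=\fl{h(x)/A}$, and \eqref{conj} gives
$f_n(x)=\fl{h(x)/A-n\omega}$. Substituting this in the definition of $H$, we get
$x=\xi+U(h(x))$. Moreover, by \eqref{KaKb},
$$\fl{(x-c)/a}=g(F^{-1}x)=f_{M+1}(x)-K=\fl{(h(x)-Kb)/A}.$$
This proves \eqref{model}. For $x,y$ as in \eqref{crit}, the difference
$h(y)-h(x)$ lies in $\ep\Z\cap(0,K\ep)$, which proves \eqref{pair}.

($\Longleftarrow$)\ Put $x(h):=\xi+U(h)$ for $h\in\Sigma$. Since $K\ep=\omega A$,
the sums in \eqref{U.def} telescope to give $x(h+K\ep)=x(h)+d\ep$, where
\begin{align*}
d&=K+\fl{h/A}-\fl{h/A-M\omega}=\fl{h/A}-\fl{(h+K\ep-Kb)/A}\\
&=\fl{x(h)/a}-\fl{(x(h+K\ep)-c)/a}
\end{align*}
by \eqref{KaKb} and \eqref{model}. By \eqref{link} we have
$x(h)\to x(h+K\ep+dA)$, and hence also $x(h-dA)\to x(h+K\ep)$. So every point of
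$x(\Sigma)$ has a successor and a predecessor in $x(\Sigma)$. Therefore
$x(\Sigma)\subset\cS$ and $Fx(h)=x(h+K\ep)$. If $h,\,h+i\ep\in\Sigma$ with
$0<i<K$, then $x(h)$ and $x(h+i\ep)$ satisfy \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conj.lem}]
Put $H_n(x):=x-\ep\sum_{j=1}^nf_j(x)$ for $n\ge0$. Equation \eqref{F.eq} says
that $Fx=x+\ep(f_0(x)-g(x))$. Since $f_{j+1}\circ F=f_j$, it follows that
\begin{equation}\label{HnF}
H_n\circ F=H_n+\ep(f_n-g),
\end{equation}
and hence
\begin{equation}\label{two}
H_{n+1}\circ F=H_n\circ F-\ep f_n=H_n-\ep g.
\end{equation}
Suppose that $H_n$ is strictly increasing and that $f_n-g$ is not constant. The
two expressions in \eqref{two} show that Lemma \ref{stair.lem} applies to $f_n$,
$g$ and $\Phi=H_{n+1}\circ F$. So $H_{n+1}$ is strictly increasing too.

Now $H_0$ is strictly increasing, whereas $H_n(x+a)-H_n(x)=a-n\ep$ is negative
for large $n$. Hence there is a least $M\ge0$ for which $f_M-g$ is a constant
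$K$, and $H=H_M$ is strictly increasing. The identities \eqref{conj} follow from
the definition of $H$ and from \eqref{HnF}. They force $A>0$ and, as $Fx>x$,
also $K\ge1$.

Finally, suppose that $n\omega=j\in\Z$ with $1\le n\le M$. Then
$H(F^nx)=H(x+ja)$, so $F^nx=x+ja$ for all $x\in\cS$. Thus
$f_{M-n}=f_M\circ F^n=f_M+j$, contrary to the minimality of $M$. So $(K,M)$ is
admissible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stair.lem}]
Call a pair $x<y$ in $\cS$ bad if $\Phi(x)\ge\Phi(y)$. If there are bad pairs,
choose one for which the nonnegative integer $(f+g)(y)-(f+g)(x)$ is least. By
hypothesis $f(x)<f(y)$ and $g(x)<g(y)$. For $v\in\cS$ with $x<v<y$, one of the
pairs $(x,v)$ and $(v,y)$ is bad. By minimality, $(f(v),g(v))$ therefore equals
$(f(y),g(y))$ or $(f(x),g(x))$. Consequently, for every $v\in\cS$,
$$f(v)>f(x)\quad\Longleftrightarrow\quad g(v)>g(x).$$
Applying this to all the points $v-ja$, $j\in\Z$, gives $f(v)-f(x)=g(v)-g(x)$.
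So $f-g$ is constant, a contradiction.
\end{proof}

\section{Irrational and Rational Time-Frequency Lattices}\label{lattice.sec}

Theorem \ref{main.thm} follows from Theorem \ref{model.thm} once we know, for
each admissible pair $(K,M)$, when \eqref{model} and \eqref{pair} can be
satisfied.

\begin{proof}[Proof of Theorem \ref{main.thm}]
Fix an admissible pair and put $\delta:=c-C$. Each integer part in \eqref{model}
increases by one when $h$ increases by $A$, and $A,Kb\in\Gamma$. So for a set
$\Sigma=\Sigma+\Gamma$, condition \eqref{model} is equivalent to
\begin{equation}\label{sign}
h\ge0\ \Longleftrightarrow\ \xi+U(h)\ge0\ \Longleftrightarrow\ \xi+U(Kb+h)\ge c
\qquad(h\in\Sigma).
\end{equation}
By \eqref{KaKb} and the substitution $n\mapsto M+1-n$,
$$U(Kb+h)=Kb+h+\ep\sum_{n=1}^M\big(K+\fl{h/A+n\omega}-\fl{-n\omega}\big).$$
Admissibility gives $-\fl{-n\omega}=\fl{n\omega}+1$. Therefore
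\begin{equation}\label{local}
U(h)=h\qquad\text{and}\qquad U(Kb+h)=C+h
\end{equation}
as long as $\fl{h/A\pm n\omega}=\fl{\pm n\omega}$ for $1\le n\le M$. In
particular \eqref{local} holds for all $h$ near $0$.

(i)\ Here $\Gamma$ is dense, and so is any nonempty $\Sigma$. Letting $h$ tend to
$0$ from both sides in \eqref{sign}, we get $\xi=0$ and $c=C$. Condition
\eqref{pair} requires $K\ge2$. Conversely, if $c=C$ and $K\ge2$, then $\xi=0$ and
$\Sigma=\R$ satisfy \eqref{sign} and \eqref{pair}, because $U$ is strictly
increasing.

(ii)\ Here $\Gamma=\eta\Z$. The numbers $n\omega$, $1\le n\le M$, are multiples
of $\eta/A$ and are not integers, so \eqref{local} holds for $-\eta\le h<\eta$.
Let $0\le h<\eta$. As $U$ is increasing, \eqref{sign} holds on $h+\eta\Z$ if and
only if it holds at $h$ and at $h-\eta$, that is, if and only if
$$\xi+h\in[0,\eta)\cap[\delta,\eta+\delta).$$
So a nonempty $\Sigma$ requires $|\delta|<\eta$, and it lies modulo $\eta$ in a
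half-open interval of length $\eta-|\delta|$. With $\xi=\max(\delta,0)$ we may
take the full set $\Sigma=[0,\eta-|\delta|)+\eta\Z$. It follows that
\eqref{model} and \eqref{pair} can both be satisfied if and only if
$$\operatorname{dist}(i\ep,\eta\Z)<\eta-|\delta|\qquad\text{for some integer }0<i<K.$$
Now $\eta=\kappa u$, where $\kappa$ divides $K$ and is coprime to $\ep/u$. If
$\kappa<K$, the least of these distances is $0$, attained at $i=\kappa$. If
$\kappa=K\ge2$, it is $u$. If $K=1$, there is no $i$. In every case the
condition is \eqref{main.eq}.
\end{proof}

\section{The Classification of Dai and Sun}\label{cases.sec}

The $abc$-problem is now solved, and only arithmetic is needed to pass to
Theorem \ref{DS.thm}. Say that an admissible pair {\em obstructs} if it satisfies
the condition in Theorem \ref{main.thm}. Pairs with $M=0$ will account for
(V)--(XI), 6) and 7), and pairs with $M\ge1$ for (XII) and 8). The following
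lemma computes $\nu$, $c_0$ and $c_1$ for the latter.

\begin{lem}\label{arith.lem}
Let $(K,M)$ be admissible with $M\ge1$. Put $\nu':=K+\fl{M\omega}$ and
$D:=\#\{1\le n\le M:\{n\omega\}<\{M\omega\}\}$, so that $0\le D<M$. Then
\begin{gather}
C=\nu'b+(D+1)\ep+\{M\omega\}A,\label{C.eq}\\
\nu'b-\fl{\nu'b/a}a=\{\omega\}A+\fl{M\{\omega\}}\ep\in(0,a-\ep).\label{c1.eq}
\end{gather}
If the pair obstructs, then $\nu=\nu'\ge2$, $\ep<c_0<a$ and $0<c_1<a-\ep$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{DS.thm}]
(IV):\ An obstructing pair has $C\ge2b$ and $|c-C|<a$, so $c>b$.

From now on $b<c$. A pair $(K,0)$ is always admissible and has $C=Kb$, so it can
obstruct only if $K=\nu$ or $K=\nu+1$. For $a/b\notin\Q$, such an obstruction
exists exactly when $c_0=0$. For $a/b\in\Q$, the two choices of $K$ turn
\eqref{main.eq} into \eqref{low} and \eqref{high}, and their values of $\eta$ are
$$\gcd(\nu,p)u=\gcd(a,c_1)=\gamma,\qquad \gcd(\nu+1,p)u=\gcd(a,c_1+\ep)=\gamma'.$$
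By Lemma \ref{arith.lem}, no other pair obstructs in cases (V)--(XI).

(V)--(VII):\ Condition \eqref{low} forces $c_0<a$, and \eqref{high} forces
$c_0>\ep$. If $a/b\in\Q$ and $c_0=0$, then $\nu\ge2$ and \eqref{low} holds. The
three statements follow.

(VIII)--(XI):\ Now $c_0$ and $b-c_0$ both lie in $(\ep,a)$. In particular there
is no obstruction if $a/b\notin\Q$. In (X) we have $(\nu+1)b\in a\Z$, and in (XI)
we have $\nu b\in a\Z$, so $a/b$ is rational in those two cases. Let then
$a/b\in\Q$, and recall that $u\le\ep$.

In (VIII) the right sides of \eqref{low} and \eqref{high} are at most $u$, so
both conditions fail. In (IX) they fail because $\gamma\le a-c_1<\ep$ and
$\gamma'\le c_1+\ep-a<\ep$. In (X), $p$ divides $\nu+1$. So $\gamma=u$ and
\eqref{low} fails, while \eqref{high} reads $b-c_0<\min(p,\nu)u$. This fails
exactly when $\nu+1=p$ and $b-c_0\ge a-u$. In (XI), $p$ divides $\nu$. So
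$\gamma'=u$ and \eqref{high} fails, while \eqref{low} reads
$c_0<\min(p,\nu-1)u$. This fails exactly when $\nu=p$ and $c_0\ge a-u$.

(XII):\ The number in (a) equals $\nu A+r$. By \eqref{KaKb}, conditions (a) and
(b) therefore say that $A>0$ and that, for some integer $K\ge2$,
\begin{equation}\label{ab}
\nu=K+\fl{M\omega},\qquad r=\{M\omega\}A.
\end{equation}
Given this, \eqref{c1.eq} yields $Mc_1-r=\fl{M\{\omega\}}a$. Hence
$c_1-m\ep=\{\omega\}A$, and (c) says that $D=d_1$. So (a)--(c) imply $c=C$, by
\eqref{C.eq}. Conversely, an obstructing pair has $M\ge1$ because $c_0\ne0$. With
$d_1=D$ and $d_2=M-1-D$, Lemma \ref{arith.lem} gives \eqref{ab}, and hence
(a)--(c).

(XIII):\ Here $c-C\in u\Z$, so \eqref{main.eq} is equivalent to
\begin{equation}\label{grid}
|c-C|<\eta\qquad\text{and}\qquad K(\eta-|c-C|)\ne\eta.
\end{equation}
Indeed, if $|c-C|<\eta$, then $K(\eta-|c-C|)\ge Ku\ge\eta$, with equality
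throughout exactly when $\kappa=K$ and $|c-C|=(K-1)u$. For the pairs $(\nu,0)$
and $(\nu+1,0)$, condition \eqref{grid} is 6) and 7) respectively.

Suppose that a pair with $M\ge1$ obstructs. Put $N=A/\eta$, $J=N\{M\omega\}$ and
$$d_1=D,\quad d_2=M-1-D,\quad d_3=J-1-d_1,\quad d_4=N-1-J-d_2.$$
The numbers $N\{n\omega\}$, $1\le n\le M$, are distinct elements of
$\{1,\dots,N-1\}$, with $d_1$ of them below $J$ and $d_2$ above. So
$d_3,d_4\ge0$, and $M,J,N$ are as in 8). By \eqref{c1.eq},
$Nc_1+J\ep=N\{\omega\}(A+M\ep)$, that is, $P=N\{\omega\}$. This gives (a)--(e).
By \eqref{C.eq} we have $\delta=c-C$ and $\ep<c_0-\delta<a$, so the first part of
\eqref{grid} gives (f). By \eqref{KaKb},
\begin{equation}\label{g.eq}
a/(N\nu+J)=\eta/K,
\end{equation}
so the second part of \eqref{grid} is (g).

Conversely, assume 8), and define
$$\omega:=(\nu+J/N)\ep/a,\qquad K:=\nu+J/N-M\omega=\omega A/\ep>0.$$
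Since $\nu\ep-c_1\in a\Z$, we have $\omega\in P/N+\Z$. By (c), $K$ is an integer.
By (b) and (d), $\omega$ has denominator $N>M$. So $(K,M)$ is admissible and
$\eta=A/N$. As $0<J<N$, we have $\{M\omega\}=J/N$ and $\nu'=\nu$, and
\eqref{g.eq} holds again. Condition (e) says that $D=d_1$, so $\delta=c-C$ by
\eqref{C.eq}. Now (f) and (g) give \eqref{grid}, and the pair obstructs.

(XIV):\ Each nonempty interval of lengths $c$ defined by \eqref{main.eq} is open
and has its center and its endpoints in $u\Z$. Such an interval contains a point
$c\notin u\Z$ if and only if it contains at least one of the two neighbors of $c$
in $u\Z$. Both neighbors are at least $2b$, so Theorem \ref{main.thm} applies to
them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{arith.lem}]
For $1\le n<M$, admissibility gives $\{n\omega\}\ne\{M\omega\}$. The sum
$\fl{n\omega}+\fl{(M-n)\omega}+1$ equals $\fl{M\omega}+1$ if
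$\{n\omega\}<\{M\omega\}$, and equals $\fl{M\omega}$ otherwise. Summing over
these $n$ and adding $2\fl{M\omega}+1$, we obtain
$$\sum_{n=1}^M(1+2\fl{n\omega})=(M+1)\fl{M\omega}+D+1.$$
Insert this in \eqref{C.def}, and use $MK\ep=M\omega A$ and $A+(M+1)\ep=b$. The
result is \eqref{C.eq}. Next, $\nu'b$ is congruent modulo $a$ to
$$\nu'\ep=\omega A+\fl{M\omega}\ep=\fl\omega a+\{\omega\}A+\fl{M\{\omega\}}\ep.$$
Since $0<\{\omega\}<1$, the last two terms have a sum strictly between $0$ and
$A+(M-1)\ep=a-\ep$. This proves \eqref{c1.eq}.

If the pair obstructs, then $K\ge2$ and $0<\{M\omega\}A+c-C<A$. This is clear
when $c=C$, and in the rational case it follows from $|c-C|<\eta$ and
$\eta\le\{M\omega\}A\le A-\eta$. By \eqref{C.eq},
$$\ep\le(D+1)\ep<c-\nu'b<(D+1)\ep+A\le a.$$
Hence $\nu=\nu'\ge2$ and $\ep<c_0<a$, and \eqref{c1.eq} gives $0<c_1<a-\ep$.
\end{proof}

\end{document}
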